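\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mnor}{\mathfrak{m}^{\mathrm{nor}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\gs}{g_{\mathrm{std}}}

\title{A Short Proof of the Trace Inequality for subcritical GJMS Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $L_g$ be the GJMS operator of order $n-2$ on a closed manifold of even dimension $n$, and assume that it is invertible. Ludewig proved that the supremum of $\Tr_\zeta(L_g^{-1})$ over the metrics of volume $\mathrm{vol}(S^n)$ in a conformal class is at least the value on the round sphere, and that a metric of constant mass attains it when the inequality is strict. We give a short proof. The transformation law of the mass, on which the theorem rests, follows from the equality of two mixed partial derivatives. The constants in this law are read off from the round sphere, so that no heat coefficient has to be calculated.
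\end{abstract}

\section{Introduction}

Let $(X,g)$ be a closed Riemannian manifold of even dimension $n\geq 4$ and put $m=\frac n2-1$. Among the conformally covariant operators of Graham, Jenne, Mason and Sparling \cite{GJMS}, the one of order $2m=n-2$ is called \emph{subcritical}. We denote it by $L_g$. It is the Yamabe operator for $n=4$ and the Paneitz operator for $n=6$. Write $\omega_n$ for the volume of the unit sphere $(S^n,\gs)$. The aim of this note is to simplify the proof of the following theorem of Ludewig \cite[Thm.~A]{Ludewig}.

\begin{theoremA}[Ludewig]
Let $(X,g_0)$ be a closed Riemannian manifold of even dimension $n\geq4$ with $\ker L_{g_0}=0$. Then
\begin{equation}\label{Main}
 \sup\bigl\{\Tr_\zeta(L_g^{-1}) \;:\; g\in[g_0],\ \mathrm{vol}(X,g)=\omega_n\bigr\}\;\geq\;\Tr_\zeta(L_{\gs}^{-1}).
\end{equation}
If $X$ is connected and \eqref{Main} is strict, the supremum is attained by a metric of constant mass.
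\end{theoremA}

The \emph{mass} $\m_g(x)$ is the finite part at $s=1$ of the local zeta function $\zeta_{L_g}(s,x)$, and the regularized trace is $\Tr_\zeta(L_g^{-1})=\int_X\m_g\,\dd V_g$. The operator $L_g$ may have negative eigenvalues. Thm.~A is the counterpart of a result of Okikiolu \cite{Okikiolu} for the operator of order $n$. Extremal problems for such traces on the sphere were studied earlier by Morpurgo \cite{Morpurgo}.

\medskip

As in \cite{Ludewig}, Thm.~A is reduced to a problem of Yamabe type by the following transformation law. Throughout, $\Delta_g$ is the non-negative Laplacian and $p=\frac{2n}{n-2}$.

\begin{theoremB}
Suppose that $\ker L_g=0$. Then $\zeta_{L_g}(s,x)$ is regular at $s=1$, and for every smooth $u>0$,
\begin{equation}\label{Law}
 \m_{u^{p-2}g}=u^{1-p}\bigl(\m_g u-\gamma_n\Delta_g u\bigr),\qquad\text{where}\qquad \gamma_n=\frac{2(n-2)}{3\,n!\,\omega_n}>0 .
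\end{equation}
The round sphere has constant mass $-\frac{n(n-2)}{4}\gamma_n$.
\end{theoremB}

Except for the value of the constant (see Remark~\ref{RemConstant}), this too is due to Ludewig \cite[Section~2]{Ludewig}. His proof starts from a variation formula established in \cite[Thm.~7.1]{LudewigMass}, which involves an operator built from derivatives of heat kernel coefficients. This operator is identified by means of \cite[Lemma~7.6]{LudewigMass} and Ponge's results on logarithmic singularities of Green's functions \cite{Ponge}. The mass of the sphere is then obtained from a further theorem \cite[Thm.~6.9]{LudewigMass}.

We use none of these results. Instead, we add a potential to $L_g$ and differentiate the zeta function with respect to both the potential and the conformal factor. In one order, this yields the conformal variation of the mass. In the other, it yields the variation of the local quantity $\zeta(0,x)$ with respect to the potential, in which scaling leaves room for just two terms. Both coefficients are determined by the round sphere. Once Thm.~B is known, \eqref{Main} follows by rescaling a compactly supported function. The conformal normal coordinates and the estimates for truncated bubbles in \cite[Section~4]{Ludewig} are not needed for this. They also serve there to give a criterion for strictness in \eqref{Main}, which we do not revisit.

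\medskip

The first conformal variation of the zeta function used below goes back to Branson and {\O}rsted \cite{BransonOrsted} and Parker and Rosenberg \cite{ParkerRosenberg}. Commuting a conformal change with the variation of a coupling is familiar in physics from the consistency conditions for the Weyl anomaly \cite{Osborn}. A different approach to conformal variations of regularized traces, via the non-commutative residue, is due to Paycha and Rosenberg \cite{PaychaRosenberg}. The two variational propositions at the end of the note are classical results of Aubin \cite{Aubin}. We include their short proofs and claim no novelty for them.

\medskip

In Section~2, we prove Thm.~B. In Section~3, we express the trace as an energy and show that a maximizer exists when \eqref{Main} is strict. In Section~4, we prove the inequality itself.

\section{The Conformal Variation of the Mass}

The operator $L_g$ is natural: its coefficients are universal polynomials in $g$, $g^{-1}$ and the derivatives of $g$, and it commutes with isometries. It is formally self-adjoint, has principal symbol $|\xi|^{2m}$, and satisfies
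\begin{equation}\label{Covariance}
 L_{e^{2\varphi}g}=e^{-(\frac n2+m)\varphi}\,L_g\,e^{(\frac n2-m)\varphi},
\end{equation}
see \cite{GJMS,GrahamZworski}. In particular, the condition $\ker L_g=0$ depends only on the conformal class. On the round sphere, one has \cite{BransonSharp}
\begin{equation}\label{Product}
 L_{\gs}=\prod_{j=1}^m\Bigl(\Delta_{\gs}+\bigl(\tfrac{n-1}2\bigr)^2-\bigl(j-\tfrac12\bigr)^2\Bigr).
\end{equation}

\medskip

Let $H$ be any invertible, formally self-adjoint differential operator of order $2m$ on $(X,g)$ with positive principal symbol. For $\mathrm{Re}(s)$ large, put $\zeta_H(s,x)=\sum_j\lambda_j^{-s}\phi_j(x)^2$, where the $\phi_j$ form a real orthonormal basis of eigenfunctions with eigenvalues $\lambda_j$. Thus $\Tr(fH^{-s})=\int_X f\,\zeta_H(s,\cdot)\,\dd V_g$ for $f\in C^\infty(X)$. For the finitely many negative eigenvalues, we set $\lambda^{-s}=e^{-i\pi s}|\lambda|^{-s}$. The choice of branch has no effect at $s=0$ or $s=1$. We need two standard facts about general elliptic operators; see \cite{Seeley}, \cite[Ch.~1]{Gilkey} and the survey \cite[Sections~1--2]{BransonSurvey}.

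\begin{enumerate}
\item[(Z1)] The function $s\mapsto\zeta_H(s,\cdot)\in C^\infty(X)$ extends meromorphically to $\mathbb C$. Its poles are simple and lie among the points $\frac{n-j}{2m}$, $j\in\mathbb N_0$. It is regular at $s=0$, and $\zeta_H(0,x)$ is the coefficient of $t^0$ in the short-time expansion of the heat kernel $e^{-tH}(x,x)$. In a chart, this coefficient (as a density) is a universal polynomial in the jets of the coefficients of $H$ at $x$, whose own coefficients depend smoothly on the principal symbol at $x$.
\item[(Z2)] If $H$ depends smoothly on parameters, then the continuation of $\zeta_H(s,x)$ is jointly smooth in $s$, $x$ and the parameters away from the above points. By Cauchy's formula, Laurent expansions may therefore be differentiated term by term. For $\mathrm{Re}(s)$ large, the derivative with respect to a parameter satisfies
\[
 \partial\,\Tr(H^{-s})=-s\,\Tr\bigl((\partial H)H^{-s-1}\bigr).
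\]
\end{enumerate}

We begin with the dependence of $\zeta(0,x)$ on a potential.

\begin{lemma}\label{LemPotential}
There are constants $\alpha,\beta$, depending only on $n$, such that whenever $\ker L_g=0$ and $f\in C^\infty(X)$ is real,
\[
 \partial_\delta\big|_{\delta=0}\,\zeta_{L_g+\delta f}(0,x)=\alpha\,\Delta_g f(x)+\beta\,\scal_g(x)f(x).
\]
\end{lemma}

\begin{proof}
Apply (Z1) in normal coordinates at $x$. As $L_g$ is natural, the left hand side is a universal $O(n)$-invariant polynomial in the curvature tensor $R$, the function $f$ and their covariant derivatives at $x$. It is linear in $f$. Replacing $(g,f)$ by $(c^2g,c^{-2m}f)$ multiplies $L_g+\delta f$ by $c^{-2m}$ and $\dd V_g$ by $c^n$, so it multiplies the $t^0$ coefficient of the heat kernel by $c^{-n}$. Hence every monomial has weight $n$, where $f$ counts $2m$, $R$ counts $2$ and each derivative counts $1$. Since $n-2m=2$, the polynomial is a linear function of $\nabla^2f$ and $fR$. The only invariant linear functions of these tensors are the combinations of $\Delta_gf$ and $\scal_gf$.
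\end{proof}

The next lemma is the only explicit spectral calculation that we need.

\begin{lemma}\label{LemSphere}
The operator $L_{\gs}$ is positive, its zeta function is regular at $s=1$, and
\[
 \Tr_\zeta(L_{\gs}^{-1})=-\frac{(n-2)^2}{6\,(n-1)!}.
\]
\end{lemma}

\begin{proof}
Put $\nu=k+m+\frac12$ for $k\in\mathbb N_0$. On spherical harmonics of degree $k$, we have $\Delta_{\gs}+(\frac{n-1}2)^2=\nu^2$. By \eqref{Product}, $L_{\gs}$ acts on them by
\[
 \lambda_\nu=\prod_{j=1}^m\bigl(\nu^2-(j-\tfrac12)^2\bigr)=\frac{(k+n-2)!}{k!}>0 .
\]
Their multiplicity is $\frac{(2k+n-1)(k+n-2)!}{k!\,(n-1)!}=\frac{2\nu\lambda_\nu}{(n-1)!}$, so that $\Tr(L_{\gs}^{-s})=\frac2{(n-1)!}\sum_\nu\nu\lambda_\nu^{1-s}$. With $\sigma=\sum_{j=1}^m(j-\frac12)^2=\frac{m(4m^2-1)}{12}$, we have
\[
 \lambda_\nu^{1-s}=\nu^{-2m(s-1)}\bigl(1+(s-1)\sigma\nu^{-2}+(s-1)\,O(\nu^{-4})\bigr),
\]
locally uniformly in $s$. In terms of the Hurwitz zeta function $Z(z)=\sum_\nu\nu^{-z}$, this gives
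\[
 \sum_\nu\nu\lambda_\nu^{1-s}=Z\bigl(2m(s-1)-1\bigr)+(s-1)\,\sigma\, Z\bigl(2m(s-1)+1\bigr)+(s-1)\rho(s),
\]
with $\rho$ holomorphic for $\mathrm{Re}(s)>1-\frac1m$. Now $Z$ has a simple pole of residue one at $z=1$, and $Z(-1)=-\frac12B_2(m+\frac12)=\frac1{24}-\frac{m^2}2$, where $B_2$ is the second Bernoulli polynomial. So the right hand side is regular at $s=1$, with value $\frac1{24}-\frac{m^2}{2}+\frac{\sigma}{2m}=-\frac{m^2}3$.
\end{proof}

\begin{proof}[Proof of Thm.~B]
\emph{Step 1: Mixed partial derivatives.} For real $\varphi,f\in C^\infty(X)$, set $g_\varepsilon=e^{2\varepsilon\varphi}g$ and consider on the fixed space $L^2(X,g)$ the operators
\[
 H=H_{\varepsilon,\delta}=e^{-m\varepsilon\varphi}\,(L_g+\delta f)\,e^{-m\varepsilon\varphi}.
\]
They are invertible for small $\delta$. We have $\partial_\delta H=e^{-2m\varepsilon\varphi}f$ and $\partial_\varepsilon H=-m(\varphi H+H\varphi)$. For $\mathrm{Re}(s)$ large, (Z2) and the cyclicity of the trace give
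\[
 \partial_\delta\Tr(H^{-s})=-s\,\Tr\bigl(e^{-2m\varepsilon\varphi}fH^{-s-1}\bigr),\qquad
 \partial_\varepsilon\Tr(H^{-s})=2ms\,\Tr(\varphi H^{-s}).
\]
Since $\partial_\varepsilon\partial_\delta=\partial_\delta\partial_\varepsilon$, it follows that
\begin{equation}\label{Key}
 \partial_\varepsilon\big|_{\varepsilon=0}\Tr\bigl(e^{-2m\varepsilon\varphi}fH_{\varepsilon,0}^{-s-1}\bigr)
 =-2m\;\partial_\delta\big|_{\delta=0}\Tr\bigl(\varphi\,(L_g+\delta f)^{-s}\bigr).
\end{equation}
By (Z2), this is an identity of meromorphic functions on $\mathbb C$. By Lemma~\ref{LemPotential}, its right hand side is regular at $s=0$, with value
\begin{equation}\label{RightSide}
 -2m\int_X f\,\bigl(\alpha\,\Delta_g\varphi+\beta\,\scal_g\varphi\bigr)\,\dd V_g .
\end{equation}

\emph{Step 2: There is no pole.} Take $\varphi\equiv1$. Then $H_{\varepsilon,0}=e^{-2m\varepsilon}L_g$, so the left hand side of \eqref{Key} equals $2ms\,\Tr(fL_g^{-s-1})$. Letting $s\to0$ and using that $f$ is arbitrary, we obtain
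\[
 \mathrm{res}_{s=1}\,\zeta_{L_g}(s,x)=-\beta\,\scal_g(x).
\]
On the round sphere, the integral of the left hand side vanishes by Lemma~\ref{LemSphere}. Hence $\beta=0$. As $\beta$ is universal, $\zeta_{L_g}(s,x)$ is regular at $s=1$ whenever $\ker L_g=0$.

\emph{Step 3: The transformation law.} Let $\varphi$ be arbitrary again. By \eqref{Covariance}, multiplication by $e^{n\varepsilon\varphi/2}$ is a unitary map $L^2(X,g_\varepsilon)\to L^2(X,g)$ which intertwines $L_{g_\varepsilon}$ with $H_{\varepsilon,0}$. Since $e^{-2m\varepsilon\varphi}\dd V_{g_\varepsilon}=e^{2\varepsilon\varphi}\dd V_g$, the trace on the left of \eqref{Key} has the value $\int_Xf\,e^{2\varepsilon\varphi}\m_{g_\varepsilon}\dd V_g$ at $s=0$. Comparing with \eqref{RightSide}, we get the first of the formulas
\[
 \partial_\varepsilon\big|_{\varepsilon=0}\bigl(e^{2\varepsilon\varphi}\m_{g_\varepsilon}\bigr)=-2m\alpha\,\Delta_g\varphi,\qquad
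 \partial_\varepsilon\big|_{\varepsilon=0}\bigl(e^{2\varepsilon\varphi}\scal_{g_\varepsilon}\bigr)=2(n-1)\Delta_g\varphi .
\]
The second is the usual variation of the scalar curvature. Put $b=\frac{m\alpha}{n-1}$ and, following \cite{Ludewig}, $\mnor_g=\m_g+b\,\scal_g$. Then $e^{2\varepsilon\varphi}\mnor_{g_\varepsilon}$ has derivative zero at $\varepsilon=0$. Applying this with each $g_\varepsilon$ in place of $g$, we see that the derivative vanishes for all $\varepsilon$. Therefore
\begin{equation}\label{Density}
 \mnor_{e^{2\varphi}g}=e^{-2\varphi}\,\mnor_g .
\end{equation}
Take $e^{2\varphi}=u^{p-2}$ and insert $\scal_{u^{p-2}g}=u^{1-p}\bigl(\frac{4(n-1)}{n-2}\Delta_gu+\scal_gu\bigr)$. The result is the law \eqref{Law}, with the constant $\gamma_n=\frac{4(n-1)}{n-2}\,b$ still to be evaluated.

\emph{Step 4: The constant.} By symmetry, $\mnor_{\gs}$ is a constant $\kappa$. Let $\Phi$ be a conformal diffeomorphism of $S^n$ that is not an isometry, so that $\Phi^*\gs=e^{2\varphi}\gs$ with $\varphi\not\equiv0$. Since $\Phi^*\gs$ is isometric to $\gs$, \eqref{Density} reads $\kappa=e^{-2\varphi}\kappa$. Hence $\kappa=0$, that is,
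\[
 \m_{\gs}=-n(n-1)\,b=-\tfrac{n(n-2)}4\,\gamma_n .
\]
Integrating over $S^n$ and comparing with Lemma~\ref{LemSphere} gives $\gamma_n=\frac{2(n-2)}{3\,n!\,\omega_n}$.
\end{proof}

\begin{remark}\label{RemConstant}
One has $\gamma_n=\frac{n-2}{3(4\pi)^{n/2}(n/2)!}$, which is twice the constant $c_n$ in the arXiv version of \cite{Ludewig}. The difference comes from the identity $\Delta_g\varphi-\frac{n-2}2|d\varphi|^2=\frac{2}{n-2}\,u^{-1}\Delta_gu$ for $u=e^{(n-2)\varphi/2}$, which appears without the factor $2$ in the proof of Prop.~2.4 there. Only the sign of the constant matters for Thm.~A.
\end{remark}

\section{The Trace as an Energy}

Fix $g=g_0$ as in Thm.~A. Put $h=-\m_g/\gamma_n\in C^\infty(X)$ and
\[
 E(u)=\int_X\bigl(|du|^2+hu^2\bigr)\dd V_g,\qquad
 \mu=\inf\bigl\{E(u)\;:\;u\in H^1(X),\ \|u\|_p=1\bigr\}.
\]
By H\"older's inequality, $\mu$ is finite. The metric $u^{p-2}g$ has volume element $u^p\,\dd V_g$, so Thm.~B gives
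\begin{equation}\label{Energy}
 \Tr_\zeta\bigl(L_{u^{p-2}g}^{-1}\bigr)=-\gamma_nE(u),\qquad \mathrm{vol}(X,u^{p-2}g)=\|u\|_p^p .
\end{equation}
The infimum $\mu$ is unchanged if only smooth positive functions are admitted. Indeed, smooth functions are dense in $H^1(X)$, and for smooth $u$, the functions $u_\eta=(u^2+\eta^2)^{1/2}$ satisfy $|du_\eta|\leq|du|$ and converge uniformly to $|u|$ as $\eta\to0$.

Recall the sharp Sobolev constant of Aubin \cite{AubinSobolev} and Talenti \cite{Talenti},
\begin{equation}\label{Sobolev}
 S:=\inf_{0\neq v\in C_c^\infty(\R^n)}\frac{\|dv\|_2^2}{\|v\|_p^2}=\frac{n(n-2)}4\,\omega_n^{2/n}.
\end{equation}
By \eqref{Energy} and the last assertion of Thm.~B, the two sides of \eqref{Main} are
\begin{equation}\label{Reduction}
 \sup\Tr_\zeta(L^{-1})=-\gamma_n\,\omega_n^{2/p}\,\mu\qquad\text{and}\qquad
 \Tr_\zeta(L_{\gs}^{-1})=-\gamma_n\,\omega_n^{2/p}\,S .
\end{equation}
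As $\gamma_n>0$, the inequality \eqref{Main} says that $\mu\leq S$, and it is strict precisely when $\mu<S$.

\medskip

We treat the strict case first. The argument is the direct method in the form found in Brezis and Nirenberg \cite{BrezisNirenberg}, where it is credited to Lieb. It applies to any smooth $h$ and to either sign of $\mu$.

\begin{proposition}\label{PropExistence}
If $X$ is connected and $\mu<S$, then $\mu$ is attained by a smooth function $u>0$, and $\Delta_gu+hu=\mu u^{p-1}$.
\end{proposition}

\begin{proof}
Choose $S'$ with $\max(\mu,0)<S'<S$. By \eqref{Sobolev}, we can cover $X$ by finitely many charts in which $g$ is so close to the Euclidean metric that $S'\|v\|_p^2\leq\|dv\|_2^2$ for all $v$ supported in one chart. Take smooth functions $\chi_i$, supported in these charts, with $\sum_i\chi_i^2=1$. The triangle inequality in $L^{p/2}$ gives, for all $v\in H^1(X)$,
\begin{equation}\label{AlmostSharp}
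 S'\|v\|_p^2\leq S'\sum_i\|\chi_iv\|_p^2\leq\sum_i\|d(\chi_iv)\|_2^2=\|dv\|_2^2+\int_Xv^2\sum_i|d\chi_i|^2\,\dd V_g .
\end{equation}

Let $u_k\geq0$ be a minimizing sequence with $\|u_k\|_p=1$. It is bounded in $H^1(X)$, so we may assume that it converges to some $u\geq0$ weakly in $H^1$, strongly in $L^2$ and almost everywhere. Put $v_k=u_k-u$ and $\theta=\|u\|_p^p\in[0,1]$. Then
\[
 E(u_k)=E(u)+\|dv_k\|_2^2+o(1),\qquad \|v_k\|_p^p=1-\theta+o(1),
\]
the latter by the Brezis--Lieb lemma \cite{BrezisLieb}. Using $E(u)\geq\mu\theta^{2/p}$ and applying \eqref{AlmostSharp} to $v_k$, we find
\[
 \mu\geq\mu\theta^{2/p}+S'(1-\theta)^{2/p}\geq\mu\theta^{2/p}+S'(1-\theta^{2/p}).
\]
Since $S'>\mu$, this forces $\theta=1$. As $E(u)\leq\lim E(u_k)=\mu$, the function $u$ is a minimizer.

Consequently, $u$ is a weak solution of $\Delta_gu=Wu$, where $W=\mu u^{p-2}-h\in L^{n/2}$. An $H^1$ solution of a linear equation with such a potential lies in $L^q$ for all $q<\infty$ \cite{Trudinger,BrezisKato}. Elliptic regularity now gives $u\in C^2$. Since $X$ is connected, the strong maximum principle gives $u>0$, and then $u$ is smooth.
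\end{proof}

For this $u$, the metric $u^{p-2}g$ has volume one, and by \eqref{Law}, its mass is the constant $-\gamma_n\mu$. Replacing $u$ by $\omega_n^{1/p}u$ keeps the mass constant and makes the volume equal to $\omega_n$. By \eqref{Energy} and \eqref{Reduction}, the resulting metric attains the supremum in \eqref{Main}. This proves the second assertion of Thm.~A.

\section{A Scaling Argument}

By \eqref{Reduction}, the following proposition is the first assertion of Thm.~A and so completes the proof. Here $X$ need not be connected.

\begin{proposition}
We have $\mu\leq S$.
\end{proposition}

\begin{proof}
Choose coordinates $y$ centered at a point of $X$ with $g_{ij}(0)=\delta_{ij}$, and let $0\neq v\in C_c^\infty(\R^n)$. For small $r>0$, the function $v_r(y)=r^{1-n/2}v(y/r)$ is supported in the chart, and we extend it to $X$ by zero. Substitute $y=rz$. Since $g_{ij}(rz)\to\delta_{ij}$ uniformly on the support of $v$ as $r\to0$, we obtain
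\[
 \|dv_r\|_{L^2(X)}\to\|dv\|_{L^2(\R^n)},\qquad
 \|v_r\|_{L^p(X)}\to\|v\|_{L^p(\R^n)},\qquad
 \int_Xhv_r^2\,\dd V_g=O(r^2).
\]
Hence $\mu\leq\lim_{r\to0}E(v_r)/\|v_r\|_p^2=\|dv\|_2^2/\|v\|_p^2$. Taking the infimum over $v$ gives $\mu\leq S$.
\end{proof}

\end{document}
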